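# Three-loop master integrals for heavy-to-light form factors of two different massive fermions: function space and alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-loop master integrals for the leading-colour and light-fermion corrections to the form factors of two fermions of different masses are expressible through Goncharov polylogarithms. This holds for arbitrary masses and momentum transfer, and to all orders in the dimensional regulator. Ten letters suffice for the planar family, and fourteen for both classes together. Propagator powers may depend on the regulator, so massless self-energies of any loop order may be inserted. The boundary constants come from on-shell propagator integrals. The proof computes Euler characteristics together with their monodromy, and uses no integral reduction.

## 1 Introduction

Form factors of a current between fermions of different masses give the virtual corrections to $b\to c\ell\bar\nu$, to $t\to bW$, and to leptonic muon and tau decays. The mass ratio is not small in $b\to c$ transitions, and its logarithm survives in the distributions of muon decay. One therefore wants the loop integrals with their exact dependence on both masses.

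At two loops, Chen [1] extended the equal-mass calculation [2] to two masses. He found 40 master integrals and a twelve-letter alphabet, and gave the results in Goncharov polylogarithms (GPLs) through weight four. The form factors were assembled in [3].

The three-loop results known to us have only one non-zero mass. For equal masses, Henn, Smirnov and Smirnov [4] computed the planar master integrals and found a new letter, $1-x+x^2$. The light-fermion terms [5] and the remaining colour structures [6] followed. For a massless final fermion, the planar integrals and form factors are given in [7] and the full result in [8], where elliptic sectors occur. To our knowledge, the class of functions needed for two masses has not been determined at three loops.

Polylogarithmic behaviour is usually established by finding a canonical differential equation [9], or by linear reduction [10]. We start instead from the fact that an Euler characteristic counts the master integrals [11,12], and that its jumps locate the singularities [13]. We keep track of its monodromy as well. The calculus we use is a geometric form of the point counting in [14], applied loop by loop to Baikov's representation [15].

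In this work we prove that all planar three-loop integrals with two masses are GPLs at every order in $\epsilon$. Two letters beyond those of [1] appear, at $q^2=m_1^2$ and $q^2=m_2^2$. We also extend the function class found in [1] to arbitrary $\epsilon$-dependent propagator powers, which covers the remaining three-loop light-fermion diagrams. We determine the functions, their arguments and the origin of the constants. We do not tabulate the individual integrals.

Section 2 defines the integrals. Section 3 gives a criterion for polylogarithmic behaviour, and Section 4 states the theorem and verifies the criterion at three loops. Section 5 treats boundary conditions, continuation and checks, and Section 6 concludes. The two-loop sectors are treated in Appendix A.

## 2 Notations and Kinematics

Let $p_i^2=m_i^2$, $q=p_1-p_2$ and $s=q^2$. We use the variables of [1],
$$m_2=m_1y,\qquad 2p_1\cdot p_2=m_1m_2\Big(x+\frac1x\Big),\qquad s=m_1^2\,\frac{(x-y)(1-xy)}{x},\tag{2.1}$$
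with $m_1=1$ wherever it is not shown. With $\lambda$ the Källén function,
$$\lambda_0\equiv\lambda(s,m_1^2,m_2^2)=m_1^2m_2^2(x-1/x)^2 .$$
Hence the plane of $p_1,p_2$ has a light-cone basis that is rational in $x,y$.

There are three kinds of propagator, labelled by *terminals* $O,A,B$:
$$P_O(k)=-k^2,\qquad P_A(k)=m_1^2-(k+p_1)^2,\qquad P_B(k)=m_2^2-(k+p_2)^2 .\tag{2.2}$$
Sets of terminals are written as words, for example $AB=\{A,B\}$.

**Planar integrals.** Let $H$ be a set of propagators of the form $P_T(k_i)$ or $P_O(k_i-k_j)$, with $i,j\le L$ and $L=2$ or $3$. Draw them as edges $iT$ and $ij$ of a dual graph. We call $H$ planar if this graph can be drawn without crossings inside a triangle with corners $A,B,O$. We write $N_i$ for the set of terminals joined to $i$. For $L=3$ this is the family of [4] with two masses.

**Non-planar two-loop integrals.** Here $(N_1,N_2,N_3)$ lists the terminals of the propagators with arguments $k_1$, $k_2$ and $k_1+k_2$. The families are the vertex corrections $(ABO,AO,A)$ and $(ABO,BO,B)$, and the crossed ladder $(AO,BO,AB)$. Closed loops of mass $m_1$ or $m_2$ are the sectors $(ABO,A,A)$ and $(ABO,B,B)$.

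We allow any polynomial numerator and take $D=4-2\epsilon$. The powers are $\nu_e=n_e+\kappa_e\epsilon$ for $e\in H$, with integer $n_e$ and any constants $\kappa_e$ for which the integral is regulated. The usual case is $\kappa_e=0$.

These integrals cover all three-loop diagrams of order $N_c^3$, since those are planar. They also cover all three-loop diagrams with a massless quark loop, provided massive loops have mass $m_1$ or $m_2$. Such a diagram either is planar or is a two-loop diagram with a massless bubble in a gluon line, and the bubble shifts a power by $\epsilon$.

Numerators can be traded for integer shifts of $\nu_e$ and $D/2$ [16]. Up to gamma functions, each integral is then a combination of integrals [11]
$$J=\int_{t_e>0}\ \prod_{e\in H}dt_e\,t_e^{\nu_e-1}\,(U+F)^{-D/2}.\tag{2.3}$$
If the quadratic part of $\sum_e t_eP_e$ is $-\sum_{ij} S_{ij}\,k_i\cdot k_j$, then $U=\det S$, and $F/U$ is the stationary value of $\sum_e t_eP_e$.

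The coefficients of $F$ are non-negative integer combinations of $m_1^2$, $m_2^2$ and $2p_1\cdot p_2$. This is because a cut carrying $p_i$ contains a line of mass $m_i$, and a cut carrying $q$ contains lines of both masses. For $x,y>0$ the Newton polytope is therefore fixed. Unless it is scaleless, $J$ is analytic in $x,y$ there, and meromorphic in $(\nu,D)$ with poles on hyperplanes [17].

## 3 Goncharov polylogarithms and Euler characteristics

The GPLs [18] are
$$G(w_1,\dots,w_n;u)=\int_0^u\frac{dt}{t-w_1}\,G(w_2,\dots,w_n;t),\qquad G(\vec 0_n;u)=\frac{\log^nu}{n!}.\tag{3.1}$$

### 3.1 Sums over varieties

For a family $Y$ of complex varieties, $\sum_Y$ denotes the direct image with compact supports in the Grothendieck group of constructible sheaves on the parameter space. Thus $\sum_Y1$ records the Euler characteristic of each fibre and the composition factors of the monodromy, counted with signs. These sums are additive when $Y$ or the parameter space is cut into pieces, and they can be iterated in any order.

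We write $[\,\cdots]$ for the constant sheaf on the locus where a condition holds. We write $\rho(f)$ for the rank-one sheaf given by the sign of $\sqrt f$, set to zero where $f=0$. Then $\rho(fg)=\rho(f)\rho(g)$, $\rho(f^2)=[f\ne0]$, and $\rho$ of a non-zero number is $1$. The equation $t^2=d$ has $1+\rho(d)$ solutions. For $t\in\mathbb C$,
$$\sum_t1=1,\qquad\sum_{t\neq0}1=0,\qquad\sum_t\rho(t)=0,\qquad\sum_t\rho(t^2-d)=-[d\neq0].\tag{3.2}$$
The last rule holds because $w^2=t^2-d$ is a copy of $\mathbb C^*$ for $d\neq0$. By the second rule, a sum invariant under a free rescaling vanishes.

Let $W$ be a vector space with a quadratic form whose non-degenerate part has rank $r$ and determinant $d$. Put $(\sigma(W),\tau(W))=(\rho(d),0)$ for even $r$, and $(0,\rho(d))$ for odd $r$. For $r=0$ this means $\sigma=1$. Then
$$\sum_{v\in\mathbb P(W)}[v\cdot v\ne0]=1-\sigma(W),\qquad\sum_{v\in\mathbb P(W)}\rho(v\cdot v)=\tau(W).\tag{3.3}$$
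Indeed, a smooth quadric of rank $r$ has class $r-1$, plus $\rho(d)$ if $r$ is even, and a radical only adds affine spaces. The second formula follows from the first, applied to the double cover $w^2=v\cdot v$.

We need two more facts. In a non-degenerate space of determinant $d_0$, the subspaces $W$ and $W^\perp$ have the same radical. Their non-degenerate parts, together with hyperbolic planes, make up the whole space. Hence
$$\sigma(W)=\rho(d_0)\,\sigma(W^\perp)\quad\text{or}\quad\sigma(W)=\rho(d_0)\,\tau(W^\perp),\tag{3.4}$$
for even or odd ambient dimension respectively. Also, for a null vector $v$,
$$\sigma(\langle W,v\rangle)=\sigma(W\cap v^\perp),\tag{3.5}$$
because the two forms differ only by a radical and at most one hyperbolic plane. Here $\langle\cdots\rangle$ denotes the span, and we omit it inside $\sigma$.

### 3.2 The criterion

Let $\mathcal B\subset\mathbb C^2$ be the complement of the zeros of irreducible polynomials $l_j(x,y)$. For $b\in\mathcal B$ and $n=|H|$, put
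$$X_b=\{t\in(\mathbb C^*)^n:\ U+F\ne0\}.$$

**Proposition 1.** *Suppose that $\sum_X1$ is a constant integer on $\mathcal B$. Then every Laurent coefficient of $J$ is a combination of iterated integrals of the $d\log l_j$, with coefficients in $\mathbb C[x,y,1/l_j]$.*

*Proof.* (a) *Generic directions suffice.* Write $(\nu,D/2)$ as an integer point plus $\delta$. Multiply $J$ by the linear forms of the polar hyperplanes through that point, so that it becomes holomorphic in $\delta$. Its homogeneous Taylor polynomials are determined by their values on any Zariski-dense set of directions. We may therefore take $\delta=\epsilon\delta_0$, where the components of $\delta_0$ are linearly independent over $\mathbb Q$. The integrand then defines a rank-one local system $\mathcal L$ over $\mathbb C[[\epsilon]]$, which is trivial modulo $\epsilon$. Let $\mathcal L'$ be its extension to $\mathbb C((\epsilon))$.

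(b) *$J$ is a period.* Take a smooth toric compactification adapted to the Newton polytope. The closure of the positive orthant is a manifold with corners that avoids the zeros of $U+F$. Pochhammer's construction at its faces replaces it by a compact twisted cycle, with denominators $e^{2\pi i\ell}-1$, where $\ell$ runs over the exponents along the faces. So $J$ is the period of a class in $H_n(X_b,\mathcal L')\cong H^n_c(X_b,\mathcal L')$.

(c) *There are no singularities in $\mathcal B$.* For a generic twist, the cohomology of $X_b$ vanishes outside degree $n$ [19]. Our twist is generic for every $b$, because the functions $e^{2\pi i\epsilon\delta_{0,j}}$ are algebraically independent. Thus the groups $H^n_c(X_b,\mathcal L')$ form the only non-zero direct image $\mathcal F$. By hypothesis they all have the same dimension.

The family is smooth and affine. By Artin's vanishing theorem [20], the restriction of $\mathcal F$ to a smooth curve therefore has no section supported at a point. Each stalk then injects into the nearby stalks, and equality of dimensions makes the injection bijective.

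Apply this to curves transverse to any divisor in $\mathcal B$. Every nearby cycle comes from a compact cycle in the special fibre, and the period of such a cycle is holomorphic across the divisor. By Hartogs' theorem, the Laurent coefficients of $J$ are multivalued holomorphic functions on all of $\mathcal B$.

(d) *The monodromy is unipotent.* Work on the dense open set where the family is topologically trivial, and let $\Lambda$ be the free part of $H^n_c(X_b,\mathcal L)$. All other cohomology is torsion. For a torsion module, the kernel and cokernel of $\epsilon$ have the same composition factors. The universal coefficient theorem therefore gives
$$(-1)^n\,[\Lambda/\epsilon\Lambda]=\sum_i(-1)^i\,[H^i_c(X_b,\mathbb C)]$$
as virtual representations of the fundamental group. The right side is a multiple of the trivial representation. So $\Lambda/\epsilon\Lambda$ has only trivial composition factors, and the same holds for every $\epsilon^{-p}\Lambda/\epsilon^{j+1}\Lambda$. For fixed $p$ large enough, the coefficient of $\epsilon^j$ in $J$ depends only on the class of the cycle in this quotient. Its branches therefore span a finite-dimensional unipotent representation.

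(e) *Conclusion.* These coefficients have moderate growth, by the regularity of the Gauss–Manin connection for $\mathcal L/\epsilon^N$ [21]. We finish with a standard argument [22]. Deligne's extension of a unipotent local system to a normal-crossings compactification of $\mathcal B$ is an iterated extension of trivial line bundles. It is trivial, because $H^1(\mathcal O)=0$ on a rational surface. The global logarithmic one-forms are spanned by the $d\log l_j$. Hence each coefficient is a combination, over $\mathbb C[x,y,1/l_j]$, of the components of a solution of
$$d\mathbf h=\sum_jC_j\,d\log l_j\ \mathbf h ,\tag{3.6}$$
with constant, strictly triangular matrices $C_j$. ∎

### 3.3 Reduction to cuts

Decompose each loop momentum along the plane of $p_1,p_2$ and transverse to it:
$$k_i\cdot k_j=k_{i\parallel}\cdot k_{j\parallel}+\tfrac12M_{ij}.$$
Treat $M$ as an arbitrary complex symmetric matrix. For a sector $H'\subset H$ define
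$$Z(H')=\sum_{k_\parallel,\,M}\omega_L(M)\prod_{e\in H'}[P_e=0],\qquad \omega_2=\rho(\det M),\quad \omega_1=\omega_3=[\det M\neq0].\tag{3.7}$$

Let $\Delta_{ij}=M_{ii}M_{jj}-M_{ij}^2$. For $L=3$ one has
$$M_{22}\det M=\Delta_{12}\Delta_{23}-(M_{22}M_{13}-M_{12}M_{23})^2,$$
while $\det M$ is linear in $M_{13}$ when $M_{22}=0$. Therefore
$$\sum_{M_{13}}\omega_3=\begin{cases}-\rho(\Delta_{12})\,\rho(\Delta_{23}),&M_{22}\ne0,\\[2pt] [M_{12}=0]\,[M_{11}M_{23}\ne0]+(1\leftrightarrow3),&M_{22}=0.\end{cases}\tag{3.8}$$
Summing further with (3.2) gives
$$\sum_{M_{13},M_{23}}\omega_3=\rho(\Delta_{12})\,[M_{33}\neq0],\qquad\sum_{M_{12}}\rho(\Delta_{12})=-[M_{11}M_{22}\ne0].\tag{3.9}$$

**Proposition 2.** *For $L=2,3$,* $\ \sum_X1=\pm\sum_{H'\subset H}(-1)^{|H'|}Z(H')$.

*Proof.* Put $\mathrm e(f)=[f=0]-[f=1]$. If $f$ is affine-linear in some variables, the sum of $\mathrm e(f)$ over them vanishes unless their coefficients do. By the homogeneity of $U$ and $F$,
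$$\sum_X1=\sum_{t\in(\mathbb C^*)^n}[U\ne0]\;\mathrm e(-F/U).$$
We claim that
$$\sum_M\omega_L(M)\,\mathrm e(f+\operatorname{tr}SM)=\pm[\det S\ne0]\;\mathrm e(f).\tag{3.10}$$
This is an analogue of the Fourier transform of a determinant over a finite field [23].

Rescaling $M$ shows that $\sum_M\omega_L[\operatorname{tr}SM=u]$ vanishes at $u=0$ and is independent of $u\ne0$. So the left side of (3.10) equals $-\mathrm e(f)\sum_M\omega_L[\operatorname{tr}SM=1]$. Diagonalize $S$ by a congruence, stratum by stratum. By (3.9), the off-diagonal entries of $M$ then sum to $-\prod_i[M_{ii}\ne0]$. The remaining sum vanishes if some $S_{ii}=0$. Otherwise it is the class $\pm1$ of $\{\sum u_i=1,\ u_i\neq0\}$. This proves (3.10).

Next, $\sum_et_eP_e$ is affine-linear in the plus light-cone components of the $k_{i\parallel}$. When $\det S\neq0$, summing over them fixes the minus components and leaves the stationary value $F/U$. Together with (3.10) this gives
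$$[U\ne0]\,\mathrm e(-F/U)=\pm\sum_{k_\parallel,M}\omega_L\;\mathrm e\Big(-\sum_et_eP_e\Big).$$
The sum over all $t_e\ne0$ replaces the last factor by $\prod_e([P_e=0]-1)$. ∎

## 4 The alphabet

Define
$$\mathcal A_0=\{x,\ x+1,\ x-1,\ y,\ y+1,\ y-1,\ x-y,\ 1-xy\},$$
$$\mathcal A_3=\mathcal A_0\cup\{x^2-xy+1,\ \ x^2y-x+y\},\tag{4.1}$$
$$\mathcal A_2=\mathcal A_0\cup\{x+y,\ \ 1+xy,\ \ x^2y-2x+y,\ \ x^2-2xy+1\}.$$
The set $\mathcal A_2$ is the alphabet of [1]. The two extra letters of $\mathcal A_3$ are proportional to $s-m_1^2$ and $s-m_2^2$.

**Theorem.** *Let $f$ be any coefficient in the $\epsilon$ expansion of an $L$-loop integral of Section 2, with $L=2$ or $3$. Then $f$ is a finite sum*
$$f=\sum R(x,y)\;G(\vec w;1-y)\;G(\vec w';1-x),\tag{4.2}$$
*where:*

- *each $R$ is a polynomial divided by a product of letters of $\mathcal A_L$;*
- *each $1-w_i$ is the zero in $y$ of a letter of $\mathcal A_L$;*
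- *each $w_i'$ lies in $\{0,1,2,e^{\pm i\pi/3}\}$, and in $\{0,1,2\}$ for $L=2$.*

*The coefficients of $R$ can be chosen in the $\mathbb Q(\sqrt{-3})$-span of the Taylor coefficients of $f$ at $x=y=1$.*

By Propositions 1 and 2, the main task is to show that every $Z(H')$ is a constant integer on the complement $\mathcal B$ of the letters. We call such a class *constant*. This section treats $L=3$, Appendix A treats $L=2$, and Section 5 completes the proof.

### 4.1 One loop

We use the standard embedding space. Let $E$ consist of the triples $(w,p,c)$ with $p$ in the plane of $p_1,p_2$, and let
$$(w,p,c)\cdot(w',p',c')=wc'+w'c-2p\cdot p' .$$
Its determinant is a square. A basis is
$$O=(1,0,0),\quad A=(1,-p_1,0),\quad B=(1,-p_2,0),\quad I=(0,0,1).$$

A loop momentum gives the point $z=(1,k_\parallel,k^2)$, with coordinates
$$\alpha=z\cdot A=a-m_1^2,\qquad\beta=z\cdot B=b-m_2^2,\qquad c=z\cdot O=k^2,$$
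where $a=(k+p_1)^2$ and $b=(k+p_2)^2$. We have $M_{ii}=z_i\cdot z_i$. If the edge $ij$ is present, its cut sets $M_{ij}=z_i\cdot z_j$. Otherwise $M_{ij}$ is free.

Let $V_W=\{z: z\cdot I=1,\ z\perp W\}$, and let $Q$ be the quadric $z\cdot z=0$. By (3.3) and (3.4),
$$\sum_{V_W}1=\dim\langle W,I\rangle-\dim W,\qquad\sum_{V_W\setminus Q}1=\sigma(W,I)-\sigma(W).\tag{4.3}$$
We also need the null vectors
$$A'=A+m_1^2I,\qquad B'=B+m_2^2I,\qquad K_\pm=m_2A-x^{\pm1}m_1B .$$
Note that $z\cdot A'=a$ and $z\cdot B'=b$.

**Lemma 1.** *Let $W$ be spanned by any subset of $\{A,B,O,I,A',B',K_\pm\}$. Then $\dim W$ and $\sigma(W)$ are constant, and so are the sums (4.3). The product of any two of these vectors vanishes either identically or nowhere on $\mathcal B$.*

*Proof.* The non-zero products are
$$A\cdot A=-2,\quad B\cdot B=-2y^2,\quad A\cdot B=-y(x+1/x),\quad A\cdot A'=-1,\quad B\cdot B'=-y^2,$$
$$A'\cdot B'=s,\quad A\cdot B'=s-1,\quad B\cdot A'=s-y^2,\quad O\cdot A'=1,\quad O\cdot B'=y^2,$$
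$$K_+\cdot A=y(x^2-1),\quad K_+\cdot B=y^2(x-1/x),\quad K_+\cdot K_-=y^2(x-1/x)^2,$$
$$K_+\cdot I=y-x,\quad K_+\cdot A'=x(xy-1),\quad K_+\cdot B'=y^2(y-1/x),$$
together with $I\cdot T=1$ for $T=A,B,O,A',B'$. The products of $K_-$ follow from $x\to1/x$. The last assertion of the lemma is to be read with one exception, $A\cdot B$, which enters only through the hyperbolic plane $\langle A,B\rangle=\langle K_+,K_-\rangle$. Every other product listed is a unit on $\mathcal B$.

All the vectors except $O$ lie in $E_0=\langle A,B,I\rangle$, which is non-degenerate for $s\ne0$. In $\mathbb P(E_0)$, the points $I,A',B',K_\pm$ are distinct and lie on a smooth conic. The point $A$ lies on the chords $IA'$ and $K_+K_-$, and $B$ lies on $IB'$ and $K_+K_-$. No further collinearity is possible, since a line meets the conic at most twice. So the dimensions are constant.

Every two-dimensional span contains a null vector from the list. It is therefore hyperbolic, or has constant rank at most one, according to the products above.

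A three-dimensional span is $E_0$ or $\langle W_0,O\rangle$ with $W_0\subset E_0$. In the second case (3.5) gives $\sigma=\sigma(W_0\cap\langle A,B\rangle)$. This intersection is $\langle A,B\rangle$, or is spanned by one of $A$, $B$, $K_\pm$, $y^2A'-B'$. The last vector has norm $-2y^2s$. In all cases $\sigma$ is constantly $0$ or $1$. ∎

### 4.2 An inner loop

Fix a momentum $k$ with $z\notin Q$, and sum $\omega_2$ over a second loop. Adjoining the direction $k_\perp$ to $E$ gives a five-dimensional space $E_5$, whose determinant is $z\cdot z$ up to squares. The second loop is a point $v\in E_5$ with $v\cdot I=1$, and $\det M=(z\cdot z)(v\cdot v)$. Its cuts say that $v$ is orthogonal to some subspace $W$. Equations (3.3) and (3.4) give
$$\sum_v\rho(\det M)=\sigma(W)-\sigma(W,I).\tag{4.4}$$

Suppose the second loop is joined to $k$ and to a set $N$ of terminals. Then $W$ is spanned by $N$ and the null vector $(1,k,k^2)$. By (3.5), the sum equals
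$$g_N(z)=\sigma(\langle N\rangle\cap z^\perp)-\sigma(\langle N,I\rangle\cap z^\perp).\tag{4.5}$$
We use (4.5) to define $g_N$ on $Q$ too. The space $\langle N,I\rangle\cap z^\perp$ is spanned by the vectors $T-(z\cdot T)I$ with $T\in N$. Their Gram matrices give
$$\begin{aligned}g_\emptyset&=0,\qquad g_O=[c\ne0],\qquad g_A=1-[\alpha=0]-[a=0],\\ g_{AO}&=[c=0][\alpha\ne0]-\rho(\lambda_{AO}),\\ g_{AB}&=[z\cdot K_+=0]+[z\cdot K_-=0]-[\alpha=\beta=0]-\rho(\lambda_{AB}).\end{aligned}\tag{4.6}$$
Here $\lambda_{AO}=\lambda(m_1^2,a,c)$ and $\lambda_{AB}=\lambda(s,a,b)$. The functions $g_B$ and $g_{BO}$ follow from the mirror symmetry $m_1\leftrightarrow m_2$.

For $z\in Q$ we need two other sums:
$$u_N(z)\equiv\sum_{v\in V_N}[v\cdot z\ne0]=[z\in\langle N,I\rangle]-[z\in\langle N\rangle],\tag{4.7}$$
$$\sum_{v\in V_N}[v\cdot z=0]\,[v\notin Q]=-g_N(z).\tag{4.8}$$
The first vanishes unless $v\cdot z$ is a non-zero constant on $V_N$. The second follows from (4.3) and (3.5).

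For $N=ABO$, the space $V_N$ is the single point $O$. The sums (4.4) and (4.7) are then both $[c\ne0]$, and (4.8) vanishes.

For $|N|\le2$, put $r_N=g_N-u_N$ on $Q$. When $|N|=2$, the restriction of $\lambda_N$ to $Q$ is a Gram determinant of two vectors in the light-cone plane, and hence a square. It follows that
$$\rho(\lambda_N)=1-[z\in\langle N,I\rangle]\quad\text{on }Q .$$
The conic $Q\cap\langle N,I\rangle$ therefore cancels in $r_N$. So every $r_N$ is an integer combination of indicators of two kinds: intersections of planes $z\cdot T=0$, with $T$ as in Lemma 1, and the points $O,A',B',K_\pm$. By Lemma 1,
$$\sum_{V\cap Q}r_N\quad\text{and}\quad\sum_{V\cap Q}r_Nr_{N'}\quad\text{are constant}\tag{4.9}$$
for every $V$ defined by a set of terminals.

**Lemma 2.** *Let $V$ be defined by a set of terminals, and let $|N|,|N'|\le2$. Then $\sum_Vg_N$ is constant. So is $\sum_Vg_Ng_{N'}$, apart from a term $-\sum_V[\lambda_N=0]$ when $N=N'$ and $|N|=2$.*

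*Proof.* Terms without $\rho$ are covered by Lemma 1.

Consider next a plane $z\cdot K_\pm=0$ multiplied by one $\rho$. On this plane $(\alpha,\beta)=\eta\,(x^{\pm1}m_1,m_2)$. If $V$ sets $\alpha$ or $\beta$ to zero, the condition becomes $\alpha=\beta=0$. Otherwise, in a sum of $\rho(\lambda_{AO})$ or $\rho(\lambda_{BO})$, it only eliminates a variable that does not occur. In a sum of $\rho(\lambda_{AB})$ we have
$$\lambda_{AB}=\big(m_1m_2(x^{\pm1}-x^{\mp1})+\eta\,(x^{\pm1}m_1-m_2)\big)^2 ,$$
so the sum vanishes.

All remaining conditions fix some of the coordinates to $a\in\{0,m_1^2\}$, $b\in\{0,m_2^2\}$ or $c=0$. For $\mu\ne0$, (3.2) gives
$$\sum_v\rho(\lambda(\mu,u,v))=-[u\ne0],\qquad\rho(\lambda(\mu,u,0))=[u\ne\mu].\tag{4.10}$$
A single $\rho$ with a free argument therefore has a constant sum. If both arguments are fixed, $\lambda_N$ takes one of the values
$$\lambda_0,\quad(s-m_1^2)^2,\quad(s-m_2^2)^2,\quad s^2,\quad m_i^4,\quad0 .$$
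Each is zero or the square of a unit on $\mathcal B$.

Two different $\lambda_N$ share exactly one argument. We remove an unshared argument with (4.10) if it is free or is $c=0$, and this returns us to the case of a single $\rho$. The only other possibility is $\lambda_{AO}\lambda_{BO}$ at $a=m_1^2$, $b=m_2^2$. Its sum is zero if $V$ imposes $c=0$. Otherwise it is
$$\sum_{c\ne0}\rho\big((c-4m_1^2)(c-4m_2^2)\big)=-1-[m_1^2\ne m_2^2].\tag{4.11}$$
Finally, $\rho(\lambda_N)^2=1-[\lambda_N=0]$. ∎

A planar two-loop sector with the edge $12$ has, with $V=V_{N_2}$,
$$Z=\sum_Vg_{N_1}-\sum_{V\cap Q}r_{N_1}\tag{4.12}$$
for $|N_1|\le2$, and $Z=\sum_V[c\ne0]=0$ for $N_1=ABO$. These are constant.

### 4.3 The three-loop sectors

We classify the sectors by the number of edges among the vertices $1,2,3$.

**At most one edge.** By (3.9), $Z$ is a product of the sums (4.3) and (4.12), so it is constant.

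**Three edges.** Now $M$ is the Gram matrix of $z_1,z_2,z_3$. It is non-degenerate exactly when the $z_i$ are independent and their common normal $n\in\mathbb P(E)$ is not null.

Write $n=n_AA+n_BB+n_OO+n_II$. Orthogonality to $n$ reads
$$n_A\alpha+n_B\beta+n_Oc+n_I=0 .$$
Rescaling the coordinates $\alpha,\beta,c$ preserves each $V_{N_i}$ and preserves independence. So the variety of triples with normal $n$ depends only on which components of $n$ vanish. It is isomorphic to a fixed variety, independent of $x,y$, and its class is an integer.

By inclusion–exclusion and (3.3), $Z$ is an integer combination of the classes $1-\sigma(W)$, with $W$ spanned by subsets of $\{A,B,O,I\}$. It is constant by Lemma 1.

**Two edges.** Label them $12$ and $23$, and put $V=V_{N_2}$. Equations (3.8), (4.4), (4.7) and (4.8) give
$$Z=-\sum_{V\setminus Q}g_{N_1}g_{N_3}-\sum_{V\cap Q}\big(g_{N_1}u_{N_3}+u_{N_1}g_{N_3}\big).\tag{4.13}$$
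If $N_3=ABO\ne N_1$, this is $-\sum_Vg_{N_1}g_O$. If both sets are $ABO$, it is $-\sum_{V\setminus Q}[c\ne0]$. Both are constant. In the remaining cases, up to $1\leftrightarrow3$,
$$Z=-\sum_Vg_{N_1}g_{N_3}+\sum_{V\cap Q}\big(r_{N_1}r_{N_3}-u_{N_1}u_{N_3}\big).\tag{4.14}$$

If $|N_1\cap N_3|\le1$, then (4.7) shows that $u_{N_1}u_{N_3}$ is supported on the points $O,A',B'$. So $Z$ is constant by Lemmas 1 and 2 and by (4.9).

It remains to treat $N_1=N_3=N$ with $|N|=2$. Here $u_N^2=u_N$, and up to constant terms
$$Z=\sum_V[\lambda_N=0]-\sum_{V\cap Q}[z\in\langle N,I\rangle].\tag{4.15}$$

This is the one place where planarity is used. Let $T$ be the terminal not in $N$, and suppose $T\in N_2$. Then $\{1,3,T\}$ and $\{2\}\cup N$ form a $K_{3,3}$, using two sides of the outer triangle. This is excluded, so $N_2\subset N$.

Hence $V$ and the locus $\lambda_N=0$ are both cylinders along the coordinate $z\cdot T$. The projection along this coordinate maps the conic $Q\cap\langle N,I\rangle$ isomorphically onto the parabola $\lambda_N=0$. Explicitly:

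- for $N=AB$, the conic is $k_\parallel=-p_1+\eta q$, with $(a,b)=(\eta^2s,(\eta-1)^2s)$;
- for $N=AO$, it is $k_\parallel=\eta p_1$, with $(a,c)=((1+\eta)^2m_1^2,\eta^2m_1^2)$.

The two sums in (4.15) therefore cancel. Every planar three-loop sector is constant on the complement of $\mathcal A_3$.

## 5 Boundary conditions and analytic continuation

We now integrate (3.6) from $x=y=1$, first in $x$ along $y=1$, and then in $y$. Divergent end points are regularized as in (3.1).

Every letter that contains $y$ is linear in $y$. The second step therefore gives the functions $G(\vec w;1-y)$. With $\chi=x+1/x$, the indices are
$$1-w_i\in\{0,\ \pm1,\ x,\ 1/x,\ \chi,\ 1/\chi\}\quad(L=3),$$
$$1-w_i\in\{0,\ \pm1,\ \pm x,\ \pm1/x,\ \chi/2,\ 2/\chi\}\quad(L=2).$$
The regularized limit at $y=1$ obeys (3.6) with $y-1$ omitted and the other letters restricted to $y=1$. These restrictions are products of $x$, $x\pm1$ and, for $L=3$, $x^2-x+1$. This gives the functions $G(\vec w';1-x)$ and proves (4.2).

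It remains to fix the constants. The function $f$ is analytic at $x=y=1$, because $F$ has non-negative coefficients there. Let $\Omega\subset\mathbb C$ be the $\mathbb Q(\sqrt{-3})$-span of its Taylor coefficients at that point.

Expand (4.2) first in $1-y$ and then in $1-x$, including logarithms. This gives a linear system for the coefficients of the $R$. Its matrix has entries in $\mathbb Q(\sqrt{-3})$, and its right-hand side lies in $\Omega$. A $\mathbb Q(\sqrt{-3})$-linear projection $\mathbb C\to\Omega$ maps any solution to a solution with values in $\Omega$. This completes the proof of the theorem. ∎

At $x=y=1$ we have $p_1=p_2$. Differentiating (2.3) there only shifts powers and dimension, so the Taylor coefficients are on-shell propagator integrals with a single mass. For three loops and integer powers these are the integrals studied in [24]. The second mass introduces no new boundary integrals.

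Formula (4.2) holds as written for $0<x<1$ and $y<1$ sufficiently close to $1$, and elsewhere by continuation. The region $x,y>0$ covers $s\le(m_1-m_2)^2$, which includes all decay kinematics. The apparent singularities of (4.2) cancel there. Between pseudothreshold and threshold, $x$ lies on the unit circle. Above threshold, $-1<x<0$, and $s+i0$ corresponds to $x+i0$.

We close with three comparisons with known results.

First, $|Z|$ is the Euler-characteristic count of master integrals in a sector. At two loops, (4.3), (4.12) and Appendix A give the following non-zero values, with each graph listed once.

| Sectors | Values of $\lvert Z\rvert$ | Total |
|---|---|---|
| products of one-loop graphs | six times $1$ | 6 |
| planar $(O,A)$, $(O,B)$, $(A,B)$ | $1,1,3$ | 5 |
| planar $(O,AB)$, $(A,BO)$, $(B,AO)$ | $1,1,1$ | 3 |
| planar $(AB,AO)$, $(AB,BO)$ | $2,2$ | 4 |
| $(A,A,A)$, $(B,A,A)$, $(AB,A,A)$, $(B,AO,A)$, and mirror images | twice $1,2,2,3$ | 16 |
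| $(A,B,AB)$, $(AO,BO,AB)$ | $4,2$ | 6 |

The total is 40, as in [1], and the twelve letters of [1] are recovered.

Second, at $y=1$ the set $\mathcal A_3$ reduces to the alphabet $\{x,1\pm x,1-x+x^2\}$ of [4]. The last of these letters does occur in the integrals of [4]. It can only come from one of our two new letters, so by mirror symmetry both are necessary. The simplest sector that shows this is the two-edge sector with $(N_1,N_2,N_3)=(B,A,B)$, for which (4.14) gives
$$Z=-2-[s\ne m_1^2].$$

Third, let $y\to0$ at fixed $y/x$. The kinematic letters of $\mathcal A_3$ reduce to $s/m_1^2$ and $1-s/m_1^2$. This is consistent with the harmonic polylogarithms found in [7].

## 6 Discussions and Conclusions

We have shown that the planar three-loop integrals for two different fermion masses are GPLs in the ten letters $\mathcal A_3$, at every order in $\epsilon$. The two-loop integrals with arbitrary $\epsilon$-dependent powers are GPLs in the twelve letters $\mathcal A_2$.

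Consequently, the $N_c^3$ and light-fermion parts of the three-loop form factors of any flavour-changing current need at most the fourteen letters $\mathcal A_2\cup\mathcal A_3$. No elliptic function and no further square root occurs. The same holds at any higher loop order for diagrams obtained by inserting massless self-energies in the gluon lines, since these only change the powers and supply constant factors.

We have not computed the rational functions $R$ of the individual integrals, nor a canonical basis. The theorem fixes the ansatz and the boundary data for that calculation. It does not cover the remaining non-planar three-loop graphs, or closed loops of a third mass. Some restriction on the graphs is needed even within the twelve propagators of the planar family. For the non-planar choice $N_1=N_3=AB$, $N_2=AO$, equation (4.15) gives $1+\rho(s)$, so $\sqrt s$ appears.

## Appendix A: The two-loop sectors

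We show that all two-loop sectors are constant on the complement of $\mathcal A_2$.

**Planar sectors.** Without the edge $12$, the sum factorizes by (3.9). With it, we must check that (4.12) does not need the letters $s-m_i^2$. They can enter only through $B\cdot A'$ and $A\cdot B'$, that is, when $N_1=A$ and $B\in N_2$, or in the mirror case. If $|N_2|\ge2$, we exchange the two loops, and then $A',B'$ do not appear. For $(A,B)$ the dependence cancels:
$$Z=-1-\Big(0-2-\big(1+[s\ne m_2^2]\big)-[s=m_2^2]\Big)=3 .$$

**Non-planar sectors.** If some $N_i$ is empty, the sum factorizes after a change of loop momenta. If $N_1=O$ or $N_2=O$, the sector is planar. A crossed sector with $|N_3|=1$ belongs to a vertex family. Up to mirror symmetry, which preserves $\mathcal A_2$, four cases remain.

Fix $k=k_1$, with $z\in V=V_{N_1}$. The propagators $P_A(k+k_2)$ and $P_B(k+k_2)$ correspond to the vectors
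$$\tilde A=(1,-p_1-k,\alpha),\qquad\tilde B=(1,-p_2-k,\beta).$$
Their mutual products are those of $A$ and $B$. Moreover,
$$A\cdot\tilde A=c-2m_1^2,\qquad O\cdot\tilde A=\alpha,\qquad B\cdot\tilde A=c+\alpha-\beta-2p_1\cdot p_2,$$
and the mirror relations hold.

Off $Q$, the sum over $k_2$ is $g=\sigma(W)-\sigma(W,I)$ by (4.4), with $W=\langle N_2,\tilde N_3\rangle$.

On $Q$, the weight is $[M_{12}\ne0]$, and the cut of $P_A(k+k_2)$ fixes $M_{12}$. As in (4.7), the sum is
$$u=[\tilde A\in\langle W',I\rangle]-[\tilde A\in W'] .$$
Here the vectors are projected to $E$, and $W'$ is spanned by $N_2$ and, if $N_3=AB$, by $\tilde A-\tilde B$. In all cases,
$$Z=\sum_{V\setminus Q}g+\sum_{V\cap Q}u .$$

**(a) $(N_1,A,A)$.** The Gram matrices give $g=\rho(c(c-4m_1^2))-[c=0]$ and $u=0$. The second term of $g$ is covered by Lemma 1. The first vanishes if $O\in N_1$. Otherwise its sum over $V$ is $-1$, and we need its sum over $V\cap Q$.

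For $N_1=T\in\{A,B\}$ with mass $m_T$, the conic $V\cap Q$ has $1+\rho(c(c-4m_T^2))$ points over each $c$. The sum is $-2-[m_T^2\ne m_1^2]$.

For $N_1=AB$ there are two points, $c=0$ and $c=-\lambda_0/s$. The second contributes
$$\rho\big(\lambda_0\,(s+m_1^2-m_2^2)^2/s^2\big)=1,$$
because $s+m_1^2-m_2^2=-(x^2y-2x+y)/x$ is a unit. Thus $Z=1,2,-2$ for $N_1=A,B,AB$.

**(b) $(N_1,AO,A)$.** Here $\sigma(W)=[\alpha=0]\,\rho(c(c-4m_1^2))$ and $\sigma(W,I)=\rho(\lambda_{AO})$. Hence
$$g=-[\alpha\ne0]\,\rho(\lambda_{AO}),\qquad u=[\alpha\ne0]\,[k_\parallel\propto p_1].$$
On $Q$ we have $u-g=[\alpha\ne0]$, so
$$Z=\sum_Vg+\sum_{V\cap Q}[\alpha\ne0].$$
This is constant by (4.10) and Lemma 1. It equals $-3$ for $N_1=B$, and zero otherwise.

**(c) $(A,B,AB)$ and $(AO,B,AB)$.** On $\alpha=0$, use the coordinates $c$ and $\xi=-2k\cdot p_2$. The plane $\langle\tilde A,\tilde B\rangle$ is hyperbolic, so $\sigma(W)$ is the indicator of the locus where the Gram determinant of $W$ vanishes. This locus is the hyperbola
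$$\mathcal C:\quad m_1^2c^2-2p_1\cdot p_2\,c\,\xi+m_2^2\xi^2+\lambda_0c=0 .$$
The hyperbola $Q$ is obtained by exchanging the coefficients of $c^2$ and $\xi^2$. Both have class zero.

Their equations differ by $(m_1^2-m_2^2)(c^2-\xi^2)$, so they meet in three points:
$$c=\xi=0,\qquad c=\xi=-\frac{\lambda_0}{s},\qquad c=-\xi=-\frac{\lambda_0}{2m_1^2+2m_2^2-s}.$$
The last denominator is $(x+y)(1+xy)/x$.

Next, $\sigma(W,I)=\rho(\lambda')$ with $\lambda'=(\xi-c)^2-4sc$, and its sum over the plane vanishes. On $Q$ we have $\rho(\lambda')=1-[k_\parallel\propto q]$, and therefore
$$\rho(\lambda')+u=1-[\tilde A\in W'].$$
The condition $\tilde A\in W'$ means $k_\parallel=\eta q$ and $\alpha=2\eta(1+\eta)s$. On $\alpha=0$ it forces $\eta=0$ or $\eta=-1$. The point of $Q$ with $\eta=-1$ has $\alpha=m_2^2-m_1^2\ne0$, so only $\eta=0$ remains. For $N_1=A$ we obtain $Z=-3-1=-4$.

For $N_1=AO$ we have $c=0$. Then $g=-1$ on $\xi\ne0$ and $u=0$ at $\xi=0$, so $Z=0$.

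**(d) $(AO,BO,AB)$.** Now $\alpha=c=0$, and $V\cap Q$ is the point $\xi=0$, where $u=0$. For $\xi\ne0$, the space $\langle W,I\rangle$ is all of $E_5$, so $\sigma(W,I)=0$. By (3.5),
$$\sigma(W)=\sigma(B,\tilde A)=\rho\big((\xi-2p_1\cdot p_2)^2-4m_1^2m_2^2\big).$$
Hence $Z=-1-\rho(\lambda_0)=-2$.

## References

[1] L.-B. Chen, arXiv:1801.01033.

[2] R. Bonciani, P. Mastrolia, E. Remiddi, hep-ph/0301170.

[3] T. Engel, C. Gnendiger, A. Signer, Y. Ulrich, arXiv:1811.06461.

[4] J. M. Henn, A. V. Smirnov, V. A. Smirnov, arXiv:1611.06523.

[5] R. N. Lee, A. V. Smirnov, V. A. Smirnov, M. Steinhauser, arXiv:1804.07310; J. Ablinger et al., arXiv:1905.03728.

[6] M. Fael, F. Lange, K. Schönwald, M. Steinhauser, arXiv:2207.00027; J. Blümlein et al., arXiv:2609.22034.

[7] L.-B. Chen, J. Wang, arXiv:1810.04328; S. Datta et al., arXiv:2308.12169.

[8] M. Fael et al., arXiv:2406.08182 and arXiv:2608.28172.

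[9] J. M. Henn, arXiv:1304.1806.

[10] F. Brown, arXiv:0804.1660.

[11] R. N. Lee, A. A. Pomeransky, arXiv:1308.6676.

[12] T. Bitoun, C. Bogner, R. P. Klausen, E. Panzer, arXiv:1712.09215.

[13] C. Fevola, S. Mizera, S. Telen, arXiv:2311.16219; S.-J. Matsubara-Heo, arXiv:2505.13163.

[14] J. R. Stembridge, Ann. Comb. 2 (1998) 365; F. Brown, O. Schnetz, arXiv:1006.4064.

[15] P. A. Baikov, hep-ph/9611449; H. Frellesvig, C. G. Papadopoulos, arXiv:1701.07356.

[16] O. V. Tarasov, hep-th/9606018.

[17] L. Nilsson, M. Passare, arXiv:1010.5060.

[18] A. B. Goncharov, Math. Res. Lett. 5 (1998) 497.

[19] O. Gabber, F. Loeser, Duke Math. J. 83 (1996) 501; D. Agostini, C. Fevola, A.-L. Sattelberger, S. Telen, arXiv:2208.08967, appendix by S.-J. Matsubara-Heo.

[20] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982), §4.1.

[21] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163 (1970), Ch. II.

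[22] R. Hain, S. Zucker, Invent. Math. 88 (1987) 83.

[23] J. Denef, A. Gyoja, Compositio Math. 113 (1998) 273.

[24] S. Laporta, E. Remiddi, hep-ph/9602417; K. Melnikov, T. van Ritbergen, hep-ph/0005131; R. N. Lee, V. A. Smirnov, arXiv:1010.1334.
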